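\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\SR}{\operatorname{SR}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}
\title[The stability rate of abelian-by-cyclic groups]{The Hilbert-Schmidt stability rate of abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability rate of a finitely presented group measures how far unitary matrices that satisfy its relations up to $\delta$, in the normalized Hilbert-Schmidt norm, can be from a representation. We prove a dichotomy for torsion-free finitely presented abelian-by-cyclic groups. If the group is virtually nilpotent, its rate is bounded by a power of $\delta$. Otherwise its rate is exactly of order $1/\log(1/\delta)$. In particular the Baumslag-Solitar groups $BS(1,n)$, $|n|\ge 2$, and the fundamental groups of Anosov torus bundles are stable but not polynomially stable. We also show that invariant measures of a toral endomorphism are approximated by periodic ones at a polynomial rate, with no hyperbolicity assumption.
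\end{abstract}

\maketitle

\section*{Introduction}

A system of matrix equations is stable if its approximate solutions lie near exact ones, uniformly in the size of the matrices. Once this is known, it is natural to ask how near. For almost commuting matrices and the normalized Hilbert-Schmidt norm $\|\cdot\|_2$, the distance is at most a power of the error (\cite{Gl}; see \cite{BK} for recent exponents). In this paper we study the same question for the relations of solvable groups.

Let $G=\langle g_1,\dots,g_s\mid r_1,\dots,r_l\rangle$. For a tuple $U=(U_1,\dots,U_s)$ of unitary $n\times n$ matrices put
\[
\operatorname{def}(U)=\max_j\|r_j(U)-1\|_2,\qquad
\operatorname{dist}(U)=\inf_{\varphi}\max_j\|U_j-\varphi(g_j)\|_2,
\]
where $\varphi$ runs over the homomorphisms $G\to\mathcal U(n)$. The {\it stability rate} of $G$ is the function
\[
\SR_G(\delta)=\sup\{\operatorname{dist}(U)\;:\; n\in\mathbb N,\ \operatorname{def}(U)\le\delta\}.
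\]
The group is {\it Hilbert-Schmidt stable} if $\SR_G(\delta)\to0$ as $\delta\to0$. It is {\it polynomially stable} if $\SR_G(\delta)\le C\delta^\kappa$ for some $C,\kappa>0$. Stability rates were introduced, for permutations, by Becker and Mosheiff \cite{BM}.

Many solvable groups are known to be Hilbert-Schmidt stable. Levit and Vigdorovich \cite{LV} proved this for finitely generated virtually nilpotent groups and for many metabelian groups. Yaari \cite{Ya} proved it for all finitely generated abelian-by-cyclic groups. These proofs pass through characters and ultraproducts, and they give no rate. Dogon and Vidick \cite{DV} recently obtained polynomial bounds for the lamplighter group, which is not finitely presented. They note that earlier quantitative results were confined to finite and abelian groups. In the opposite direction, infinitely presented groups with very poor quantitative stability were built in \cite{DLV} and, for permutations, in \cite{Br}. Bradford asks whether a finitely presented stable group can fail to be polynomially stable \cite[Question 5.1]{Br}. His question concerns permutations, which we do not treat. As far as we know, it has been equally open for the Hilbert-Schmidt norm.

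We answer it for this norm, and we find the precise rate for a classical family of groups. For an integer $d\times d$ matrix $A$ with $\det A\ne0$ let
\begin{equation}\label{GA}
G_A=\big\langle a_1,\dots,a_d,t\;\big|\;[a_j,a_k]=1,\ \ t^{-1}a_jt=a_1^{A_{1j}}\cdots a_d^{A_{dj}}\big\rangle .
\end{equation}
These are exactly the torsion-free finitely presented extensions of a nontrivial abelian group by $\Z$ (\cite{BS}, see also \cite{FM}). They include the groups $BS(1,n)$ and all semidirect products $\Z^d\rtimes\Z$. The group $G_A$ is virtually nilpotent if and only if all eigenvalues of $A$ are roots of unity. Our main result (Theorem \ref{main}) says that in this case $G_A$ is polynomially stable, and that in every other case
\[
\frac{C^{-1}}{\log(1/\delta)}\le \SR_{G_A}(\delta)\le\frac{C}{\log(1/\delta)}
\]
for all small $\delta$.

The lower bound comes from an explicit example (Theorem \ref{lower}). The upper bound is harder and has two parts. First we show that an approximate representation is close to one by monomial matrices (Theorem \ref{monomial}). This is the only place where a logarithm appears. The relations can be iterated for only $\rho\approx\log(1/\delta)$ steps, and cutting Rokhlin towers of height $\rho$ would cost $\rho^{-1/2}$. To reach the sharp bound $\rho^{-1}$ we rotate gradually along the towers, and we allow the towers to overlap. Then we show that a finite pseudo-orbit of a toral endomorphism is polynomially close to a union of periodic orbits (Theorem \ref{closing}). For tori this gives a quantitative form of the density of periodic measures proved in \cite{Ma} and \cite{Ya} (Corollary \ref{measures}).

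\section{Preliminaries}

For $v\in\R^d$ we write $|v|$ for the maximum norm, and $\|B\|$ for the corresponding norm of an integer matrix $B$. For $x\in\T^d=\R^d/\Z^d$, $|x|$ is the distance from $x$ to $0$. We put $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, so that $4|\theta|\le|e(\theta)-1|\le2\pi|\theta|$ for $\theta\in\T$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They never depend on the size of the unitary matrices.

Let $I$ be a finite set. We write $\E_i$ for the average over $i\in I$ and $(\xi_i)$ for the standard basis of $\ell^2(I)$. Operators on $\ell^2(I)$ carry the norm $\|X\|_2=\operatorname{tr}(X^*X)^{1/2}$, where $\operatorname{tr}$ is the normalized trace. For a permutation $\sigma$ of $I$ and a map $x:I\to\T^d$ let
\[
P_\sigma\xi_i=\xi_{\sigma i},\qquad D_j(x)\xi_i=e(x(i)_j)\xi_i .
\]
A unitary $T$ is {\it monomial} in an orthonormal basis $(f_i)_{i\in I}$, with permutation $\sigma$, if $Tf_i\in\mathbb Cf_{\sigma i}$ for all $i$.

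Let $B$ be the transpose of $A$. Then $\prod_kD_k(x)^{A_{kj}}=D_j(Bx)$. Hence, if $T$ is monomial in the standard basis with permutation $\sigma$, and
\begin{equation}\label{exact}
x(\sigma i)=Bx(i)\quad\text{for all } i\in I,
\end{equation}
then $a_j\mapsto D_j(x)$, $t\mapsto T$ is a representation of $G_A$.

A unitary $W$ on $\ell^2(I)$ defines a probability measure
\[
\mu_W(i,l)=|I|^{-1}|\langle W\xi_l,\xi_i\rangle|^2
\]
on $I\times I$ with uniform marginals. By Birkhoff's theorem, for any measure $\mu$ with uniform marginals and any real function $f$ there is a permutation $\sigma$ with $\E_lf(\sigma l,l)\le\int f\,d\mu$.

The next lemma is the familiar correction by a blockwise polar decomposition (compare \cite{Gl} and \cite[Section 5.2]{HS}).

\begin{lemma}\label{blocks}
Let $W$ be a unitary on $\ell^2(I)$ and let $I$ be partitioned into blocks. Let $\beta$ be the $\mu_W$-measure of the set of pairs lying in different blocks. Then there is a block diagonal unitary $W'$ with $\|W-W'\|_2\le2\sqrt\beta$.
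\end{lemma}
\begin{proof}
The block diagonal part $X$ of $W$ is a contraction, and $\|W-X\|_2^2=1-\|X\|_2^2=\beta$. Write $X=W'|X|$ with $W'$ unitary and block diagonal. Since $(1-s)^2\le1-s^2$ on $[0,1]$, we have $\|W'-X\|_2^2\le\beta$.
\end{proof}

By a {\it $K$-grid} we mean a translate of the partition of $\T^d$ into $K^d$ half-open cubes of side $1/K$. A uniformly random $K$-grid separates $x$ from $y$ with probability at most $dK|x-y|$. The following fact goes back to \cite{Gl}.

\begin{lemma}\label{commuting}
There are $C,\kappa>0$, depending only on $d$, with the following property. If $U_1,\dots,U_d$ are unitary matrices and $\|U_jU_k-U_kU_j\|_2\le\delta\le1$ for all $j,k$, then there are commuting unitaries $U_j'$ with $\|U_j-U_j'\|_2\le C\delta^\kappa$.
\end{lemma}
\begin{proof}
Suppose that $U_1,\dots,U_{j-1}$ already commute with all the matrices. Diagonalize $U_1,\dots,U_j$, and let $e(\theta_i)$ be the diagonal entries of $U_j$. For $k>j$ we have $\int|\theta_i-\theta_l|\,d\mu_{U_k}(i,l)\le\delta$. Let $K=\lceil\delta^{-1/3}\rceil$. Some $K$-grid on $\T$ separates $\theta_i$ from $\theta_l$ only on a set of $\mu_{U_k}$-measure at most $dK\delta$, for every $k>j$. Move each $\theta_i$ to the center of its arc. Then apply Lemma \ref{blocks} to each $U_k$, $k>j$, taking as blocks the joint eigenspaces of $U_1,\dots,U_{j-1}$ and the new $U_j$. Each matrix moves by at most $C\delta^{1/3}$, and now $U_1,\dots,U_j$ commute with all the matrices. Repeat for $j=1,\dots,d$.
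\end{proof}

For probability measures $\mu,\nu$ on $\T^d$ let $\W(\mu,\nu)$ be the least value of $\int|x-y|$ over their couplings. If $\mu$ and $\nu$ are the empirical measures of two lists of $n$ points, then by Birkhoff's theorem this value is attained by a bijection between the lists.

\begin{lemma}\label{fourier}
Let $H\ge2$ be an integer. If $|\hat\mu(m)-\hat\nu(m)|\le H^{-2d-1}$ for all $m\in\Z^d$ with $|m|\le H^2$, then $\W(\mu,\nu)\le C/H$, where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Let $F$ be the product of $d$ Fej\'er kernels of degree $H^2$. Since $\int|z|F(z)\,dz\le C/H$, convolution with $F$ moves each measure by at most $C/H$. Moreover $\|(\mu-\nu)*F\|_{L^1}\le(2H^2+1)^dH^{-2d-1}\le C/H$.
\end{proof}

\section{A lower bound for the stability rate}

We will use repeatedly that a word of length $L$ moves by at most $L\varepsilon$ when each unitary substituted into it moves by at most $\varepsilon$. This shows first that our estimates do not depend on the presentation (compare \cite{BM}).

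\begin{proposition}
If $\SR$ and $\SR'$ are the rates of two finite presentations of the same group, then $\SR'(\delta)\le C\,\SR(C\delta)+C\delta$.
\end{proposition}
\begin{proof}
Express each generating set by words in the other. From a tuple $U'$ of defect $\delta$ for the second presentation we get a tuple $U$ for the first. Any fixed word representing the identity is a product of finitely many conjugates of relators and their inverses. So $\operatorname{def}(U)\le C\delta$, and $U'$ is within $C\delta$ of the corresponding words in $U$. Thus $\operatorname{dist}(U')\le C\operatorname{dist}(U)+C\delta$.
\end{proof}

The unitary $T$ in the next proof is the Walsh quantization of the baker's map, see \cite{AN}.

\begin{theorem}\label{lower}
Suppose some eigenvalue of $A$ is not a root of unity. Then $\SR_{G_A}(\delta)\ge C^{-1}/\log(1/\delta)$ for all small $\delta$.
\end{theorem}
\begin{proof}
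By Kronecker's theorem $B$ has an eigenvalue $\lambda$ with $|\lambda|>1$. Let $\eta=\delta/(4\pi)$, and assume $\eta<1/(4\|B\|)$. In a real invariant line or plane belonging to $\lambda$, choose $v$ with $|v|=\eta\lceil1/\eta\rceil^{-d}$. There is $r\le C\log(1/\delta)$ with $|B^rv|\ge1$. By Dirichlet's theorem, there is an integer $m$ with $1\le m\le\lceil1/\eta\rceil^d$ such that $mB^rv$ is within $\eta$ of $\Z^d$. Let $h_k\in\T^d$ be the class of $mB^kv$. Then
\[
h_{k+1}=Bh_k,\qquad|h_0|\le\eta,\qquad|h_r|\le\eta.
\]
The first of the vectors $mB^kv$ whose norm exceeds $1/(4\|B\|)$ has norm at most $1/4$. So there are $k_0<r$ and $j_0$ with
\begin{equation}\label{big}
1/(4\|B\|)\le|(h_{k_0})_{j_0}|\le1/4 .
\end{equation}

Let $I=\{0,1\}^r$, so that $\ell^2(I)=(\mathbb C^2)^{\otimes r}$. Put $x(s)=\sum_{k=0}^{r-1}s_kh_k$ and $U_j=D_j(x)$. With $F=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, define
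\[
T(\zeta_0\otimes\dots\otimes\zeta_{r-1})=F\zeta_{r-1}\otimes\zeta_0\otimes\dots\otimes\zeta_{r-2}.
\]
If $\langle T\xi_s,\xi_{s'}\rangle\ne0$, then $x(s')-Bx(s)=s_0'h_0-s_{r-1}h_r$, which has size at most $2\eta$. Hence $\|U_jT-TD_j(Bx)\|_2\le4\pi\eta$. The $U_j$ commute, so $(U_1,\dots,U_d,T)$ has defect at most $\delta$.

The word $w=[a_{j_0},t^{-r}a_{j_0}t^r]$ has length $4r+4$ and is trivial in $G_A$. On the other hand $T^r=F^{\otimes r}$ and $U_{j_0}=\bigotimes_kZ_k$, where $Z_k=\operatorname{diag}(1,e(\theta_k))$ and $\theta_k=(h_k)_{j_0}$. A computation with $2\times2$ matrices gives
\[
\operatorname{tr}w(U,T)=\prod_k\operatorname{tr}\,[Z_k,FZ_kF]=\prod_k\big(1-2\sin^4\pi\theta_k\big).
\]
All factors lie in $[-1,1]$. By (\ref{big}) one of them lies in $[1/2,1-C^{-1}]$. So $\|w(U,T)-1\|_2\ge C^{-1}$, and therefore $\operatorname{dist}(U,T)\ge C^{-1}/(4r+4)$.
\end{proof}

\section{Approximation by monomial matrices}

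\subsection{Unitaries that preserve long strings of colors.}

In this subsection we fix a finite set $I$, a permutation $\sigma$ of $I$, an integer $\rho\ge1$, and a map $c$ from $I$ to a finite set of colors. Let $P=P_\sigma$.

A set $E\subseteq I$ is {\it $k$-local} if membership of $i$ in $E$ depends only on the colors $c(\sigma^si)$, $|s|\le k$. Then $\sigma^sE$ is $(k+|s|)$-local. A unitary is {\it $k$-local} if it leaves $\ell^2(E)$ invariant for every $k$-local set $E$. If $W$ is $r$-local and $T=WP$, induction on $|s|$ gives
\begin{equation}\label{transport}
T^s\ell^2(E)=\ell^2(\sigma^sE)\quad\text{whenever $E$ is $k$-local and $k+|s|\le r$.}
\end{equation}
An orthonormal basis $(f_i)_{i\in I}$ is {\it adapted} if each $f_i$ is supported on the points of color $c(i)$. A $0$-local unitary carries adapted bases to adapted bases.

Our first lemma is a version of Berg's gradual interchange (\cite{Be}, \cite{Lo}) in which the levels of the tower may overlap.

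\begin{lemma}\label{berg}
Let $T,g$ be unitaries on $\ell^2(I)$ and let $M\subseteq I$. Suppose that $g$ is the identity on $\ell^2(I\setminus M)$. Suppose also that for $1\le s\le\rho$ we have $T^{-s}\ell^2(M)=\ell^2(M_s)$ for some set $M_s$, and that $T^{-s}gT^s$ is $0$-local and leaves each of $\ell^2(M_1),\dots,\ell^2(M_\rho)$ invariant. Let $N(i)=\#\{s: i\in M_s\}$. Then there is a $0$-local unitary $V$ with
\[
\|T-VgTV^*\|_2\le\frac\pi\rho\big(\E_iN(i)^2\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Using the principal logarithm, write $g=e(K)$ with $K$ self-adjoint of norm at most $1/2$. Put $g_s(\theta)=T^{-s}e(\theta K)T^s$ and $\theta_s=(\rho+1-s)/\rho$. Let
\[
V=g_\rho(\theta_\rho)\cdots g_1(\theta_1),\qquad V'=g_\rho(\theta_{\rho+1})\cdots g_1(\theta_2).
\]
All factors are $0$-local. Since $Tg_s(\theta)T^{-1}=g_{s-1}(\theta)$, $\theta_1=1$ and $\theta_{\rho+1}=0$, we have $TVT^{-1}=V'g$. Thus $T-VgTV^*=(V'-V)gTV^*$.

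Let $E$ be an atom of the partition generated by $M_1,\dots,M_\rho$. Every factor leaves $\ell^2(E)$ invariant. On this subspace $g_s(\theta_s)$ and $g_s(\theta_{s+1})$ differ by at most $\pi/\rho$ in operator norm, and both are the identity unless $E\subseteq M_s$. So $V-V'$ has operator norm at most $\pi N/\rho$ on $\ell^2(E)$. Summing over the atoms gives the estimate.
\end{proof}

Next we choose the bases of the towers. As in \cite{DV}, nearly periodic points are treated separately. Elsewhere we take local minima of a random order, as in the synchronizing sets of Kempa and Kociumaka \cite{KK}. The markers may cluster, but the radius of locality is linear in $\rho$ and independent of the number of colors.

\begin{lemma}\label{markers}
There are sets $R,M_0\subseteq I$ and an involution $\tau$ of $I$ with the following properties, where $\In=R\setminus\sigma R$, $\Out=\sigma R\setminus R$ and $M=M_0\cup\In\cup\Out$.
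\begin{enumerate}
\item The sets $R,M_0,\In,\Out$ are $7\rho$-local, and $M_0$ is disjoint from $R\cup\Out$.
\item If $i\notin R$, then $\sigma^si\in M$ for some $1\le s\le7\rho$.
\item $\tau$ interchanges $\In$ and $\Out$ and fixes all other points, and $c(\sigma^{-s}\tau i)=c(\sigma^{-s}i)$ for all $i$ and $0\le s\le\rho$. The sets $\sigma^{-s}(\In\cup\Out)$, $1\le s\le\rho$, are pairwise disjoint.
\item $R$ is a disjoint union of sets of the form $R_0\sqcup\dots\sqcup R_{p-1}$, where each $R_a$ is $7\rho$-local, $c$ is constant on $R_a$, and $\tau\sigma R_a=R_{a+1}$ for $a\in\Z/p\Z$.
\item The function $N(i)=\#\{1\le s\le\rho:\sigma^si\in M\}$ satisfies $(\E_iN(i)^2)^{1/2}\le1+\sqrt{10}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The {\it name} of $i$ is the word $(c(\sigma^si))_{-4\rho<s\le0}$. Call $i$ {\it periodic} if its name has a period $p\le\rho$. We always take $p$ least. We need two observations.

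(a) If $i$ and $\sigma^si$ have the same name and $0<s\le\rho$, then they are periodic.

(b) Suppose $i$ and $\sigma^si$ are periodic and $0<s\le2\rho$. Their names overlap in at least $2\rho$ letters. By the theorem of Fine and Wilf \cite{FW}, the overlap has as a period the greatest common divisor of their periods. So the two periods are equal, the union of the two names has this period, and all points between $i$ and $\sigma^si$ are periodic.

By (b), a cycle of $\sigma$ either consists of periodic points, or its periodic points form {\it runs} of consecutive points, with at least $2\rho$ non-periodic points between successive runs.

The name of a periodic point extends uniquely to a $p$-periodic two-sided sequence. Choose one sequence in each shift orbit, and call $i$ an {\it anchor} if its sequence is a chosen one. Along a run or a periodic cycle, anchors occur exactly every $p$ steps. Let $q$ be the least multiple of $p$ with $q>\rho$, so $q\le2\rho$. Define $R$ as the union of the sets $\{i,\sigma i,\dots,\sigma^{q-1}i\}$ over all anchors $i$ for which $\sigma^qi$ is periodic. This set is $6\rho$-local.

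Periodic cycles lie in $R$. Consider a run with first anchor $i$ and last anchor $i'$. If they are at most $\rho$ steps apart, the run misses $R$. Otherwise it meets $R$ in $\{i,\sigma i,\dots,\sigma^{-1}i'\}$. In that case $i\in\In$ and $i'\in\Out$, and we let $\tau$ interchange $i$ and $i'$. They have the same name, and successive points of $\In\cup\Out$ along a cycle are more than $\rho$ steps apart. This proves (3). To get (4), sort the points of $R$ by their names.

Now order the set of all names uniformly at random. Put $i$ in $M_0$ if, for at least one choice of sign, the points $\sigma^{\pm s}i$, $0\le s<\rho$, are all non-periodic and $i$ has the smallest name among them. Then (1) holds, because $R\cup\Out$ consists of periodic points.

Any $2\rho-1$ consecutive non-periodic points include a point of $M_0$, namely one with the smallest name. Any $3\rho$ consecutive periodic points include a point of $R$. Suppose $i\notin R$ and the points $\sigma i,\dots,\sigma^{7\rho}i$ all avoid $M$. They avoid $\In$, hence also $R$. They cannot contain a whole gap between two runs. So there are at most $2(2\rho-2)+3\rho-1$ of them, a contradiction. This proves (2).

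By (a), the $\rho$ names compared in the definition of $M_0$ are distinct. So a given point lies in $M_0$ with probability at most $2/\rho$. Let $\mathcal N,\mathcal N'$ be sets of $\rho$ names, and let $u\in\mathcal N$, $u'\in\mathcal N'$ be distinct. If $u=\min\mathcal N$, $u'=\min\mathcal N'$ and $u<u'$, then $u\notin\mathcal N'$ and $u=\min(\mathcal N\cup\mathcal N')$. For $u\notin\mathcal N'$ the last event is independent of the order on $\mathcal N'$. So the three conditions hold together with probability at most $\rho^{-2}$. There are two orders of $u,u'$ and four choices of signs. Hence, using (a) again, two points that are fewer than $\rho$ steps apart both lie in $M_0$ with probability at most $8/\rho^2$.

It follows that $N_0(i)=\#\{1\le s\le\rho:\sigma^si\in M_0\}$ has second moment at most $2+8$. Fix an order with $\E_iN_0(i)^2\le10$. By (3) we have $N\le N_0+1$, which gives (5).
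\end{proof}

\begin{proposition}\label{core}
Let $W$ be a $25\rho$-local unitary and $T=WP$. Then there is a unitary $T'$, monomial in an adapted basis with a permutation $\sigma'$, such that $c\circ\sigma'=c\circ\sigma$ and $\|T-T'\|_2\le17/\rho$.
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{markers}. Let $S=M_0\cup\Out$. For $1\le h\le7\rho$ let $S_h$ consist of the points of $S$ whose first return to $M$ occurs after $h$ steps. This set is $14\rho$-local. An orbit enters $R$ only at $\In$ and leaves it only at $\Out$. So by (2) the sets $\sigma^sS_h$, $0\le s<h\le7\rho$, partition $I\setminus R$, and the sets $\sigma^hS_h$ partition $M_0\cup\In$.

\medskip

\textbf{STEP 1}: Correcting $T$ at the tops of the towers.

By (\ref{transport}), $T^h\ell^2(S_h)=\ell^2(\sigma^hS_h)$. So we can define a unitary $g$ by $g=P^hT^{-h}$ on each $\ell^2(\sigma^hS_h)$, and $g=1$ on the orthogonal complement of these spaces. If $E$ is $10\rho$-local, then $S_h\cap\sigma^{-h}E$ is $17\rho$-local. So (\ref{transport}) shows that $g$ leaves $\ell^2(\sigma^hS_h\cap E)$ invariant. Thus $g$ is $10\rho$-local.

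By (\ref{transport}) again, $T^{-s}gT^s$ is $9\rho$-local for $1\le s\le\rho$, and $T^{-s}\ell^2(M)=\ell^2(\sigma^{-s}M)$. The sets $\sigma^{-s}M$ are $8\rho$-local. Put $T_1=gT$. Lemma \ref{berg} and (5) give a $0$-local unitary $V_1$ with
\begin{equation}\label{step1}
\|T-V_1T_1V_1^*\|_2\le\pi(1+\sqrt{10})/\rho .
\end{equation}

\medskip

\textbf{STEP 2}: Detaching the periodic part.

We have $T_1=(gW)P$ with $gW$ $10\rho$-local, so (\ref{transport}) holds for $T_1$ with $r=10\rho$. We apply Lemma \ref{berg} to $T_1$, the unitary $P_\tau$ and the set $\In\cup\Out$. The sets $\sigma^{-s}(\In\cup\Out)$ are pairwise disjoint, and $T_1^{-s}P_\tau T_1^s$ is the identity off the $s$-th one. So it preserves all of them. If $E$ is a color class, then $T_1^s\ell^2(E)=\ell^2(\sigma^sE)$, and $\tau$ preserves $\sigma^sE$ by (3). So $T_1^{-s}P_\tau T_1^s$ is $0$-local. Put $T_2=P_\tau T_1$. We obtain a $0$-local unitary $V_2$ with
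\begin{equation}\label{step2}
\|T_1-V_2T_2V_2^*\|_2\le\pi/\rho .
\end{equation}

\medskip

\textbf{STEP 3}: $T_2$ is monomial in an adapted basis.

For $i\in S_h$ and $0\le s<h$ put $f_{\sigma^si}=T^s\xi_i$. By (\ref{transport}), these vectors form an orthonormal basis of $\ell^2(\sigma^sS_h)$ for each pair $s,h$. Applying (\ref{transport}) to $S_h\cap\sigma^{-s}E$, with $E$ a color class, shows that each $f_j$ is supported on the points of color $c(j)$.

Let $j=\sigma^si$ be as above. If $s+1<h$, then $Tf_j=f_{\sigma j}$ is supported off $M$, so it is fixed by $g$ and $P_\tau$. If $s+1=h$, then $gTf_j=\xi_{\sigma j}$, and $P_\tau\xi_{\sigma j}=f_{\tau\sigma j}$ because $\tau\sigma j\in S$. In both cases $T_2f_j=f_{\tau\sigma j}$. We put $\sigma'=\tau\sigma$ on $I\setminus R$.

Now let $R_0,\dots,R_{p-1}$ be as in (4). By (\ref{transport}) for $T_1$ we have $T_2\ell^2(R_a)=\ell^2(R_{a+1})$. Choose an orthonormal basis $(f_j)_{j\in R_0}$ of $\ell^2(R_0)$ consisting of eigenvectors of $T_2^p$. For $0<a<p$ put $f_{(\tau\sigma)^aj}=T_2^af_j$. In this basis $T_2$ is monomial, and its permutation $\sigma'$ maps $R_a$ onto $R_{a+1}$.

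Altogether $(f_j)_{j\in I}$ is adapted and $c\circ\sigma'=c\circ\tau\sigma=c\circ\sigma$. The unitary $T'=V_1V_2T_2V_2^*V_1^*$ is monomial in the adapted basis $(V_1V_2f_j)$. By (\ref{step1}) and (\ref{step2}), $\|T-T'\|_2\le\pi(2+\sqrt{10})/\rho\le17/\rho$.
\end{proof}

\subsection{Almost covariant unitaries.}

Let $b(r)=\max_{0\le k\le r}\|B^k\|$.

\begin{theorem}\label{monomial}
Let $x:I\to\T^d$ and $0<\gamma\le1$, and let $T$ be a unitary on $\ell^2(I)$ with
\[
\|T^*D_j(x)T-D_j(Bx)\|_2\le\gamma,\qquad j=1,\dots,d.
\]
Let $\rho\ge1$ be an integer with $\rho^2b(50\rho)\le\gamma^{-1/2}$. Then there are a map $y:I\to\T^d$, an orthonormal basis $(f_i)$ with $D_j(y)f_i=e(y(i)_j)f_i$, and a unitary $T'$, monomial in this basis with a permutation $\sigma'$, such that
\[
\max_i|x(i)-y(i)|\le\gamma^{1/4},\qquad \E_i|y(\sigma'i)-By(i)|\le C\gamma^{1/4},
\]
\[
\|T-T'\|_2\le17/\rho+C\gamma^{1/8}.
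\]
Here $C$ depends only on $B$.
\end{theorem}
\begin{proof}
The entries of $D_j(x)T-TD_j(Bx)$ and the Cauchy-Schwarz inequality give $\int|x(i)-Bx(l)|\,d\mu_T(i,l)\le d\gamma$. By Birkhoff's theorem there is a permutation $\sigma$ with
\begin{equation}\label{pseudo}
\E_l|x(\sigma l)-Bx(l)|\le d\gamma .
\end{equation}
Let $P=P_\sigma$ and $W=TP^*$. Since $\mu_W(i,\sigma l)=\mu_T(i,l)$, we get $\int|x(i)-x(l)|\,d\mu_W\le2d\gamma$. Iterating (\ref{pseudo}) gives $\E_l|x(\sigma^sl)-B^sx(l)|\le d\,s\,b(s)\gamma$ for $s\ge0$. As $\mu_W$ has uniform marginals,
\[
\sum_{s=0}^{50\rho}\int|x(\sigma^si)-x(\sigma^sl)|\,d\mu_W(i,l)\le\sum_{s=0}^{50\rho}2d(s+1)b(s)\gamma\le C\gamma^{1/2}.
\]

Let $K=\lceil\gamma^{-1/4}\rceil$. Given a $K$-grid, let $c(i)$ be the cube containing $x(i)$, and let $y(i)$ be its center. For some grid, the pairs $(i,l)$ with $c(\sigma^si)\ne c(\sigma^sl)$ for some $0\le s\le50\rho$ have $\mu_W$-measure at most $C\gamma^{1/4}$. By Lemma \ref{blocks}, there is a unitary $W_0$ with $\|W-W_0\|_2\le C\gamma^{1/8}$ that leaves $\ell^2(E)$ invariant for every level set $E$ of $c\circ\sigma^s$, $0\le s\le50\rho$.

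The unitary $W_k=P^kW_0P^{-k}$ has the same property for $-k\le s\le50\rho-k$. Also $W_k^*(W_kP)W_k=W_{k+1}P$. Hence $V=W_0W_1\cdots W_{25\rho-1}$ is $0$-local, $W_{25\rho}$ is $25\rho$-local, and $V^*(W_0P)V=W_{25\rho}P$.

Apply Proposition \ref{core} to $W_{25\rho}P$ and conjugate the result by $V$. We get a unitary $T'$, monomial in an adapted basis $(f_i)$, with $\|W_0P-T'\|_2\le17/\rho$. Since $y(i)$ depends only on $c(i)$, we have $D_j(y)f_i=e(y(i)_j)f_i$ and $y\circ\sigma'=y\circ\sigma$. The remaining estimate follows from (\ref{pseudo}).
\end{proof}

\section{Closing pseudo-orbits of toral endomorphisms}

In this section $B$ is an integer $d\times d$ matrix with $\det B\ne0$. We combine a structure result for the unipotent part with a specification argument for the ergodic part, as in Yaari's qualitative proof \cite{Ya}. Here all the bounds must be polynomial.

\subsection{Short cycles and connecting orbits.}

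The first two lemmas are close to arguments of Katznelson \cite{Ka} and Lind \cite{Li}. We use the following consequence of Baker's theorem \cite{BW}. If $\lambda$ is algebraic and not a root of unity, then $|\lambda^m-1|\ge C^{-1}m^{-C}$ for all $m\ge1$, where $C$ depends on $\lambda$.

\begin{lemma}\label{short}
There is $C=C(B)$ with the following property. If $(x_k)_{k\in\Z/m\Z}$ are points of $\T^d$ with $|x_{k+1}-Bx_k|\le\eta\le1/(Cm)$, then there are points $(y_k)_{k\in\Z/m\Z}$ with $y_{k+1}=By_k$ and $|x_k-y_k|\le Cm^C\eta$.
\end{lemma}
\begin{proof}
Define $\mathcal D$ on $(\R^d)^{\Z/m\Z}$ by $(\mathcal Dz)_k=z_{k+1}-Bz_k$. Lift $x$ to $\tilde x$ and write $\mathcal D\tilde x=u+w$, with $|u_k|\le\eta$ and $w$ integral.

The kernel of $\mathcal D^*$ consists of the sequences $\phi$ with $\phi_{k-1}=B^{\mathsf T}\phi_k$. Such a sequence is determined by $\phi_0\in\ker((B^{\mathsf T})^m-1)$. Let $q$ be a common multiple of the orders of the roots of unity that are eigenvalues of $B$. The last kernel is unchanged if $m$ is replaced by $\gcd(m,q)$. So $\ker\mathcal D^*$ is spanned by integral sequences whose entries are bounded independently of $m$. For such a sequence, $\langle\phi,w\rangle=-\langle\phi,u\rangle$ is an integer of absolute value less than $1$, provided $C$ is large. Thus $u$ is orthogonal to $\ker\mathcal D^*$, and so it lies in the range of $\mathcal D$.

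The Fourier transform identifies $\mathcal D$ with $\bigoplus_{\zeta^m=1}(\zeta-B)$. Let $\lambda\ne\zeta$ be an eigenvalue of $B$. Then $|\zeta-\lambda|\ge C^{-1}m^{-C}$. This is elementary if $|\lambda|\ne1$ or $\lambda$ is a root of unity, and otherwise it follows from $|\lambda^m-1|\le m|\lambda-\zeta|$. Hence $|\det(\zeta-B)|\ge C^{-1}m^{-C}$, unless $\zeta$ is one of the finitely many eigenvalues. Therefore all nonzero singular values of $\mathcal D$ are at least $C^{-1}m^{-C}$. So $u=\mathcal Dz$ with $|z_k|\le Cm^C\eta$, and we take $y=\tilde x-z$ modulo $\Z^d$.
\end{proof}

\begin{lemma}\label{connect}
Suppose no eigenvalue of $B$ is a root of unity. There is $C=C(B)$ such that for $0<\eta<1/2$, $k\ge C\log(1/\eta)$ and $x,x'\in\T^d$, some $z$ satisfies $|z-x|\le\eta$ and $|B^kz-x'|\le\eta$.
\end{lemma}
\begin{proof}
Let $H\ge2$, and suppose $(B^{\mathsf T})^km=m'$ for nonzero $m,m'\in\Z^d$ of norm at most $H^2$. Fix a composition series of $\mathbb Q^d$ as a module over $\mathbb Q[B^{\mathsf T}]$. Each composition factor is a field $\mathbb Q(\lambda)$, on which $B^{\mathsf T}$ acts as multiplication by an eigenvalue $\lambda$. Take the smallest term of the series containing $m$, and pass to its top factor. We get $\lambda^k\alpha=\alpha'$, where $\alpha\ne0$ and $\alpha,\alpha'$ have logarithmic Weil height at most $C\log H$. The height of $\lambda$ is positive by Kronecker's theorem. So $k\le C\log H$.

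Let $\mu$ be the image of Haar measure under the map $z\mapsto(z,B^kz)\in\T^{2d}$. For $k>C\log H$, we have shown that $\hat\mu$ vanishes at all nonzero frequencies of norm at most $H^2$. By Lemma \ref{fourier}, $\mu$ is within $\W$-distance $C/H$ of Haar measure. If its support missed the $\eta$-ball around $(x,x')$, this distance would be at least $\eta^{2d+1}/2$. It remains to take $H$ to be a large multiple of $\lceil\eta^{-2d-1}\rceil$.
\end{proof}

\subsection{Unipotent automorphisms.}

We use Weyl's inequality in the form given by Green and Tao \cite[Proposition 4.3]{GT}. Let $f(k)=\sum_{j\le d}\alpha_j\binom kj$ with $\alpha_j\in\T$, let $0<\beta<1/2$, and suppose $|\frac1n\sum_{k=1}^ne(f(k))|>\beta$. Then there is an integer $q$ with $1\le q\le\beta^{-C}$ and $|q\alpha_j|\le\beta^{-C}n^{-j}$ for all $j\ge1$. Here $C$ depends only on $d$.

\begin{lemma}\label{unipotent}
There is $C=C(d)$ with the following property. Let $H\ge2$ be an integer and let $B$ be unipotent with $\|B-1\|\le H$. Then there is $N\le H^C$ such that for every $x\in\T^d$ there are points $y_1,\dots,y_N$ and a permutation $\psi$ of $\{1,\dots,N\}$ with
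\[
y_{\psi k}=By_k,\qquad\frac1N\sum_{k=1}^N|B^kx-y_k|\le C/H.
\]
\end{lemma}
\begin{proof}
We use two parameters $Q=H^{C_1}$ and $Y=H^{C_2}$. The integer $C_1$ is large in terms of $d$, and $C_2$ is large in terms of $d$ and $C_1$. Exponents written $O(1)$ depend only on $d$, and not on $C_1,C_2$. Let $N=Y^{d+1}$ and $J=B^{\mathsf T}-1$. Then $J^d=0$ and
\begin{equation}\label{binomial}
\langle m,B^kz\rangle=\sum_{j\ge0}\binom kj\langle J^jm,z\rangle .
\end{equation}

By the {\it segment} $(z,n)$ we mean the list $Bz,\dots,B^nz$. Let $\mu$ be its empirical measure. Call $m\in\Z^d$ {\it resonant} for the segment if $|m|\le H^2$ and $|\hat\mu(m)|>H^{-2d-1}$. By Weyl's inequality there is $K=H^{O(1)}$ such that every resonant $m$ has a positive integer multiple $v$ with
\begin{equation}\label{weyl}
|v|\le K,\qquad|\langle J^jv,z\rangle|\le Kn^{-j}\quad(j\ge1).
\end{equation}

\medskip

\textbf{STEP 1}: Subdividing the orbit.

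We start with the segment $(x,N)$, of level $0$. A segment $(z,n)$ of level $s$ will have length $n=Y^{d+1-s}$. It will come with linearly independent vectors $v_1,\dots,v_s\in\Z^d$, of norm at most $K$, such that
\begin{equation}\label{slow}
|\langle J^jv_i,z\rangle|\le3^sK(Yn)^{-j}\quad(j\ge1).
\end{equation}
Let $V$ be the rational span of the vectors $J^jv_i$, $j\ge0$. If all resonant vectors lie in $V$, call the segment {\it terminal}.

Otherwise apply (\ref{weyl}) to a resonant vector outside $V$ to get $v_{s+1}$, and cut the segment into $Y$ equal pieces. For $i\le s+1$ we have $|\langle J^jv_i,z\rangle|\le3^sKn^{-j}$. So by (\ref{binomial}), $|\langle J^jv_i,B^kz\rangle|\le3^{s+1}Kn^{-j}$ for $0\le k\le n$. Thus the pieces are segments of level $s+1$.

Every segment of level $d$ is terminal. So $(x,N)$ is cut into terminal segments, each of length at least $Y$. It suffices to construct the points $y_k$ and the permutation for one terminal segment $(z,n)$.

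\medskip

\textbf{STEP 2}: A rational point that follows the segment in the directions of $V$.

Lift $z$ to $\R^d$. Let $\Phi$ be the matrix whose rows are the vectors $J^jv_i$, $1\le j\le d$. Its entries are $H^{O(1)}$. By (\ref{slow}), $\Phi z$ is within $H^{O(1)}/Y$ of an integral vector $u$. By Cramer's rule, the linear relations among the rows of $\Phi$ are spanned by integral relations of size $H^{O(1)}$. The value of such a relation on $u$ is an integer of size $H^{O(1)}/Y$, hence zero. So $u$ lies in the range of $\Phi$.

Choose a nonzero minor of $\Phi$ of maximal size, and let $\Delta=H^{O(1)}$ be its absolute value. (If the rank is zero, put $\Delta=1$.) Round the coordinates of $z$ outside this minor to multiples of $1/Q$, and solve $\Phi y=u$ for the other coordinates. We obtain
\[
y\in(\Delta Q)^{-1}\Z^d,\qquad\Phi y=u,\qquad|y-z|\le H^{O(1)}/Q .
\]

Let $m\in V\cap\Z^d$ and $|m|\le H^2$. By Cramer's rule there is a positive integer $q=H^{O(1)}$ such that $qm$ is an integral combination of the vectors $J^jv_i$, $j\ge0$, with coefficients of size $H^{O(1)}$. So for $j\ge1$ the number $q\langle J^jm,y\rangle$ is an integer. By (\ref{slow}), the real number $q\langle J^jm,z-y\rangle$ is then within $H^{O(1)}(Yn)^{-j}$ of an integer. Its absolute value is at most $H^{O(1)}/Q<1/2$, so it is at most $H^{O(1)}(Yn)^{-j}$. Now (\ref{binomial}) gives
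\begin{equation}\label{follow}
|\langle m,B^kz-B^ky\rangle|\le H^{O(1)}/Q\qquad(1\le k\le n).
\end{equation}
It also shows that the sequence $e(\langle m,B^ky\rangle)$ has period $q\,d!$.

\medskip

\textbf{STEP 3}: A periodic measure close to $\mu$.

Let $\Gamma=(\Delta Q)^{-1}\Z^d/\Z^d$, and let $\Gamma_0\subseteq\Gamma$ be the annihilator of $V\cap\Z^d$. Both groups are $B$-invariant. Let $\nu$ be the convolution of the uniform measure on $\Gamma_0$ with the uniform measure on the orbit of $y$. This is a $B$-invariant measure on $\Gamma$.

Let $|m|\le H^2$. If $m\in V$, then (\ref{follow}) and periodicity give $|\hat\mu(m)-\hat\nu(m)|\le H^{O(1)}/Q\le H^{-2d-1}$. If $m\notin V$, there is an integral vector $w\perp V$ of size $H^{O(1)}$ with $\langle m,w\rangle\ne0$. Then $w/(\Delta Q)\in\Gamma_0$ and $0<|\langle m,w\rangle|<Q$, so $\hat\nu(m)=0$. Also $|\hat\mu(m)|\le H^{-2d-1}$, because the segment is terminal. By Lemma \ref{fourier}, $\W(\mu,\nu)\le C/H$.

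Take $\lfloor n\nu(O)/|O|\rfloor$ copies of each $B$-orbit $O\subseteq\Gamma$. Add copies of the fixed point $0$ until there are $n$ points. At most $|\Gamma|=(\Delta Q)^d\le n/H$ points are added. The resulting list is permuted by $B$, and its empirical measure is within $C/H$ of $\mu$. An optimal bijection between this list and the segment finishes the proof.
\end{proof}

\subsection{The general case.}

\begin{theorem}\label{closing}
There are $C,\kappa>0$, depending only on $B$, with the following property. Let $\sigma$ be a permutation of a finite set $I$, and let $x:I\to\T^d$ satisfy $\E_i|x(\sigma i)-Bx(i)|\le\eta$. Then there are a permutation $\sigma'$ of $I$ and a map $y:I\to\T^d$ such that $y\circ\sigma'=By$ and
\[
\frac{\#\{i:\sigma'i\ne\sigma i\}}{|I|}+\E_i|x(i)-y(i)|\le C\eta^\kappa .
\]
\end{theorem}
\begin{proof}
It suffices to find an exponent $C_0$ such that, for small $\varepsilon$, the assumption $\eta\le\varepsilon^{C_0}$ gives the bound $C\varepsilon$.

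Write $\R^d=V_1\oplus V_2$, where $V_1$ is the sum of the generalized eigenspaces of $B$ belonging to roots of unity, and $V_2$ is the sum of the others. Both subspaces are rational. Let $X_a=V_a/(V_a\cap\Z^d)$, and let $B_a$ be the endomorphism of $X_a$ induced by $B$. We identify $X_a$ with a standard torus. Addition $X_1\times X_2\to\T^d$ is a finite covering that intertwines $B_1\times B_2$ with $B$. Some power $B_1^q$ is unipotent, and $\|B_1^k\|\le Ck^d$ for $k\ge1$.

We choose the following parameters in order. All of them lie between two fixed powers of $\varepsilon$.
\begin{itemize}
\item $L$ is the least multiple of $q$ with $L\ge\varepsilon^{-2}$.
\item $H$ is the least integer with $H\ge\|B_1^L-1\|$ and $H\ge L^d/\varepsilon$.
\item $N$ is given by Lemma \ref{unipotent} for $B_1^L$ and $H$. (If $X_1$ is trivial, $N=1$.)
\item $m_0=\lceil NL/\varepsilon\rceil$ and $\eta_1=\varepsilon/(C'm_0^{C'})$, where the constant $C'$ is large in terms of $B$.
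\end{itemize}
We assume that $\eta\le\varepsilon\eta_1/m_0$.

Call $i$ {\it bad} if $|x(\sigma i)-Bx(i)|>\eta_1$. The proportion of bad points is at most $\varepsilon/m_0$. Call a cycle of $\sigma$ {\it short} if its length is at most $m_0$. Cut every other cycle into {\it blocks} of $NL$ consecutive points and a remainder of fewer than $NL$ points. Discard the remainders, and discard all short cycles and blocks that contain a bad point. The proportion of discarded points is at most $2\varepsilon$. On them we put $\sigma'i=i$ and $y(i)=0$.

On each remaining short cycle we keep $\sigma'=\sigma$. Lemma \ref{short} gives $y$ with $|x-y|\le\varepsilon$ there.

Consider a remaining block, and number its points $0,\dots,NL-1$. Lifting one point at a time, we lift $x$ on the block to points $(x_k^1,x_k^2)\in X_1\times X_2$ with $|x^a_{k+1}-B_ax^a_k|\le C\eta_1$. Then
\[
|x^1_k-B_1^kx^1_0|\le C(NL)^{d+1}\eta_1\le\varepsilon .
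\]
Divide the block into $N$ {\it rows} of $L$ consecutive points, numbered $0,\dots,N-1$. Apply Lemma \ref{unipotent} to $B_1^L$ and the point $B_1^{-L}x^1_0$. We get points $z_0,\dots,z_{N-1}\in X_1$ and a permutation $\psi$ of the rows such that
\[
z_{\psi n}=B_1^Lz_n,\qquad\frac1N\sum_n|B_1^{nL}x_0^1-z_n|\le C/H .
\]
Let $\sigma'$ agree with $\sigma$ inside the rows and send the last point of row $n$ to the first point of row $\psi n$. Put $y^1_{nL+s}=B_1^sz_n$ for $0\le s<L$. Then $y^1\circ\sigma'=B_1y^1$. The average of $|x^1-y^1|$ over the block is at most $\varepsilon+CL^d/H\le C\varepsilon$.

It remains to treat the second coordinate. Let $k=\lceil C\log(1/\eta_1)\rceil$, with $C$ as in Lemma \ref{connect} for $B_2$. For small $\varepsilon$ we have $k\le\varepsilon L$. For each row $n$ choose $z\in X_2$ with
\[
|z-x^2_{nL+L-k}|\le\eta_1,\qquad|B_2^kz-x^2_{(\psi n)L}|\le\eta_1 .
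\]
Replace the last $k$ values of $x^2$ in this row by $z,B_2z,\dots,B_2^{k-1}z$. This changes at most an $\varepsilon$-fraction of the values. The new map $\tilde x^2$ satisfies $|\tilde x^2\circ\sigma'-B_2\tilde x^2|\le C\eta_1$ on the whole block. The cycles of $\sigma'$ in the block have length at most $m_0$. So Lemma \ref{short} gives $y^2$ with $y^2\circ\sigma'=B_2y^2$ and $|\tilde x^2-y^2|\le\varepsilon$.

We put $y=y^1+y^2$ on the block. The average of $|x-y|$ over the block is at most $C\varepsilon$, and $\sigma'$ differs from $\sigma$ on at most a fraction $1/L$ of it.
\end{proof}

\begin{corollary}\label{measures}
There are $C,\kappa>0$, depending only on $B$, such that for every $B$-invariant probability measure $\mu$ on $\T^d$ and every $n$ there is a $B$-invariant probability measure $\nu$, supported on at most $n$ points, with $\W(\mu,\nu)\le Cn^{-\kappa}$.
\end{corollary}
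\begin{proof}
Take a $K$-grid with $K=\lceil n^{1/(d+1)}\rceil$ and round the masses of its cubes to multiples of $1/n$. This gives a list $x$ of $n$ points whose empirical measure is within $Cn^{-1/(d+1)}$ of $\mu$. Since $\mu$ is invariant, the same is true of the list $Bx$. Match the two lists optimally and apply Theorem \ref{closing}.
\end{proof}

\section{Abelian-by-cyclic groups}

\begin{theorem}\label{main}
Let $A$ be an integer $d\times d$ matrix with $\det A\ne0$, and let $G_A$ be the group (\ref{GA}). There are $C,\kappa>0$ such that the following hold for all small $\delta$.
\begin{enumerate}
\item If all eigenvalues of $A$ are roots of unity, then $\SR_{G_A}(\delta)\le C\delta^\kappa$.
\item Otherwise $\dfrac{C^{-1}}{\log(1/\delta)}\le\SR_{G_A}(\delta)\le\dfrac C{\log(1/\delta)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{lower}. For the upper bounds, let $(U_1,\dots,U_d,T)$ have defect at most $\delta$. By Lemma \ref{commuting}, after moving each $U_j$ by at most $C\delta^\kappa$ and changing the basis, we may assume that $U_j=D_j(x)$. The hypothesis of Theorem \ref{monomial} then holds with $\gamma=C\delta^\kappa$.

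We need $\rho^2b(50\rho)\le\gamma^{-1/2}$. Since $b(r)\le\|B\|^r$, this holds for $\rho=\lfloor C^{-1}\log(1/\gamma)\rfloor$. In case (1) we have $b(r)\le Cr^d$, so it also holds for $\rho=\lfloor\gamma^{-1/(4d+8)}\rfloor$.

Theorem \ref{monomial} gives $y$, a basis $(f_i)$, and a unitary $T'$ with $T'f_i=\omega_if_{\sigma'i}$. Apply Theorem \ref{closing} to $y$ and $\sigma'$, with $\eta=C\gamma^{1/4}$, and call the result $y''$ and $\sigma''$. Define
\[
U_j''f_i=e(y''(i)_j)f_i,\qquad T''f_i=\omega_if_{\sigma''i}.
\]
By (\ref{exact}), these matrices define a representation of $G_A$. Moreover
\[
\|D_j(y)-U_j''\|_2^2\le4\pi\,\E_i|y(i)-y''(i)|,\qquad
\|T'-T''\|_2^2=\frac{2\,\#\{i:\sigma'i\ne\sigma''i\}}{|I|},
\]
and both quantities are at most $C\gamma^\kappa$. Altogether $\operatorname{dist}(U_1,\dots,U_d,T)\le17/\rho+C\delta^\kappa$. The two choices of $\rho$ give the two upper bounds.
\end{proof}

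\begin{corollary}
A torsion-free finitely presented abelian-by-cyclic group is polynomially Hilbert-Schmidt stable if and only if it is virtually nilpotent. The groups $BS(1,n)$, $|n|\ge2$, and the fundamental groups of Anosov torus bundles over the circle are Hilbert-Schmidt stable with rate of exact order $1/\log(1/\delta)$.
\end{corollary}

\noindent {\bf Remark.} Enlarging the dimension does not improve the rate. Let $\varphi$ be a unitary representation of $G_A$ on any Hilbert space, and let $V$ be an isometry from $\ell^2(I)$ into it. Suppose that $V$ intertwines the matrices from the proof of Theorem \ref{lower} with $\varphi$ up to $\varepsilon$, in the Hilbert-Schmidt norm normalized by $|I|$. Then $\|w(U,T)-1\|_2\le(4r+4)\varepsilon$, so again $\varepsilon\ge C^{-1}/\log(1/\delta)$.

\medskip

\textbf{Question}: Is there a finitely presented amenable Hilbert-Schmidt stable group $G$ for which $\SR_G(\delta)\log(1/\delta)$ is unbounded as $\delta\to0$?

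\begin{thebibliography}{99}

\bibitem{AN} N. Anantharaman and S. Nonnenmacher, Entropy of semiclassical measures of the Walsh-quantized baker's map, Ann. Henri Poincar\'e 8 (2007), 37--74.

\bibitem{BW} A. Baker and G. W\"ustholz, Logarithmic forms and group varieties, J. Reine Angew. Math. 442 (1993), 19--62.

\bibitem{BK} M. Bansil and I. Kachkovskiy, On almost commuting matrices with respect to the normalized Hilbert--Schmidt norm, arXiv:2608.31000.

\bibitem{BM} O. Becker and J. Mosheiff, Abelian groups are polynomially stable, Int. Math. Res. Not. (2021); arXiv:1811.00578.

\bibitem{Be} I. D. Berg, On approximation of normal operators by weighted shifts, Michigan Math. J. 21 (1974), 377--383.

\bibitem{BS} R. Bieri and R. Strebel, Almost finitely presented soluble groups, Comment. Math. Helv. 53 (1978), 258--278.

\bibitem{Br} H. Bradford, Groups with arbitrarily poor permutation stability, arXiv:2604.14903.

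\bibitem{DLV} A. Dogon, A. Levit and I. Vigdorovich, Characters of diagonal products and Hilbert-Schmidt stability, arXiv:2407.11608.

\bibitem{DV} A. Dogon and T. Vidick, Polynomial Hilbert-Schmidt stability of the lamplighter group, arXiv:2607.20135.

\bibitem{FM} B. Farb and L. Mosher, On the asymptotic geometry of abelian-by-cyclic groups, Acta Math. 184 (2000), 145--202.

\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{Gl} L. Glebsky, Almost commuting matrices with respect to normalized Hilbert-Schmidt norm, arXiv:1002.3082.

\bibitem{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, Ann. of Math. 175 (2012), 465--540.

\bibitem{HS} D. Hadwin and T. Shulman, Stability of group relations under small Hilbert-Schmidt perturbations, J. Funct. Anal. 275 (2018), 761--792.

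\bibitem{Ka} Y. Katznelson, Ergodic automorphisms of $T^n$ are Bernoulli shifts, Israel J. Math. 10 (1971), 186--195.

\bibitem{KK} D. Kempa and T. Kociumaka, String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure, Proc. 51st ACM Symposium on Theory of Computing (2019), 756--767.

\bibitem{LV} A. Levit and I. Vigdorovich, Characters of solvable groups, Hilbert-Schmidt stability and dense periodic measures, Math. Ann. 389 (2024); arXiv:2206.02268.

\bibitem{Li} D. Lind, Dynamical properties of quasihyperbolic toral automorphisms, Ergodic Theory Dynam. Systems 2 (1982), 49--68.

\bibitem{Lo} T. Loring, Berg's technique for pseudo-actions with applications to AF embeddings, Canad. J. Math. 43 (1991), 119--157.

\bibitem{Ma} B. Marcus, A note on periodic points for ergodic toral automorphisms, Monatsh. Math. 89 (1980), 121--129.

\bibitem{Ya} R. Yaari, Density of finitely supported invariant measures for automorphisms of compact abelian groups, arXiv:2507.14113.

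\end{thebibliography}
\end{document}
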